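\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}[1]
  {\begin{proof}[Proof of Claim~\ref{#1}]}
  {\end{proof}}
\newcommand{\cU}{\mathcal U}
\title{Chv\'atal's Toughness Conjecture for\\ Moderately Dense Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shan recently proved that large $4$-tough graphs of linear minimum degree
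are Hamiltonian, provided that they are almost regular. We show that
neither linear degree nor near-regularity is needed. For every
$\varepsilon>0$ and all large $n$, every $t$-tough graph on $n$ vertices
with $t\ge4$, $\delta\ge n^{9/10}$ and $\Delta\le(1-\varepsilon)t\delta$ is
Hamiltonian. It is enough that the two degree conditions hold in a
spanning subgraph. Moreover, the assumption $t\ge4$ can be replaced by
connectivity at least $n/\delta-1$. Consequently, the conjecture of
Bollob\'as and H\"aggkvist on regular graphs holds for all large
$(1+\varepsilon)$-tough graphs. This is best possible, as we show that it
fails for $1$-tough graphs. We also construct regular non-Hamiltonian
graphs of linear degree with toughness arbitrarily close to $9/4$,
improving on the previous value $3/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $c(H)$ for the number of components of a graph $H$. For $t>0$, a
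graph $G$ is \emph{$t$-tough} if $c(G-S)\le\max\{1,|S|/t\}$ for all
$S\subseteq V(G)$. A Hamiltonian cycle makes a graph $1$-tough, and in
1973 Chv\'atal proposed a converse.

\begin{conjecture}[Chv\'atal~\cite{Chvatal}]\label{conj:chvatal}
For some absolute constant $t_0$, all $t_0$-tough graphs of order at
least three are Hamiltonian.
\end{conjecture}

The conjecture remains open, and examples of Bauer, Broersma, and
Veldman~\cite{BBV} rule out every $t_0<9/4$. It is known for many
structured classes; see the survey~\cite{BBS} and, for a recent example,
the theorem of Chen and Tang~\cite{ChenTang} on $2$-tough chordal graphs.
For arbitrary $n$-vertex graphs, Segal and Verstraete~\cite{SV} found a
cycle of length $\Omega(n^{9/176})$ when $t>14$, and Christoph, Hunter,
and Sudakov~\cite{CHS} found one of length $(1-o(1))n$ when
$t=\omega(\log^3n)$. The classical result under a degree condition is due
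to Bauer, Broersma, van den Heuvel, and Veldman~\cite{BBHV}: a $t$-tough
graph with $n\ge3$ and $\delta>n/(t+1)-1$ is Hamiltonian.

A related conjecture uses connectivity and regularity instead of toughness.

\begin{conjecture}[Bollob\'as~\cite{Bollobas}; H\"aggkvist,
see~\cite{Jackson}]\label{conj:BH}
If a $D$-regular graph of order $n\ge3$ is $k$-connected and
$D\ge n/(k+1)$, then it is Hamiltonian.
\end{conjecture}

This holds for $k=2$ by a theorem of Jackson~\cite{Jackson}, and for $k=3$
and large $n$ by a theorem of K\"uhn, Lo, Osthus, and
Staden~\cite{KLOS16}. For each $k\ge4$ there are counterexamples, due to
Jung and to Jackson, Li, and Zhu (see~\cite[Section~1.2]{KLOS15}), and
these are not $1$-tough. Using the robust partition theorem
of~\cite{KLOS15}, Shan obtained the following result, which bears on both
conjectures.

\begin{theorem}[Shan~{\cite[Theorem~1.3]{Shan}}]\label{thm:shan}
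Given $\alpha>0$, there is $\varepsilon>0$ such that all sufficiently
large $4$-tough graphs $G$ with $\delta(G)\ge\alpha n$ and
$\Delta(G)\le\delta(G)+\varepsilon n$ are Hamiltonian, where $n=|V(G)|$.
\end{theorem}

We weaken both degree hypotheses. The minimum degree may be polynomially
smaller than $n$, and the ratio $\Delta/\delta$ may be almost as large as
the toughness.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1$ there is $n_0$ with the following property.
Let $G$ be a $t$-tough graph on $n\ge n_0$ vertices, and suppose that some
spanning subgraph $G_0$ of $G$, possibly $G$ itself, satisfies
\begin{equation}\label{eq:main}
\delta(G_0)\ge n^{9/10}
\qquad\text{and}\qquad
\Delta(G_0)\le(1-\varepsilon)\,t\,\delta(G_0).
\end{equation}
Then $G$ is Hamiltonian in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $t\ge4$;
\item $G$ is $k$-connected for some $k\ge n/\delta(G_0)-1$.
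\end{enumerate}
\end{theorem}

For example, a large $4$-tough graph is Hamiltonian if
$\delta\ge n^{9/10}$ and $\Delta\le3.99\,\delta$. It is also Hamiltonian,
whatever its maximum degree, if it has a $D$-factor with $D\ge n^{9/10}$.
Theorem~\ref{thm:shan} follows with the explicit value
$\varepsilon=2\alpha$, for all $n$ larger than $\alpha^{-10}$ and an
absolute constant.

Theorem~\ref{thm:shan} implies Conjecture~\ref{conj:BH} for large
$4$-tough graphs. Case~(ii) lowers this requirement to any fixed toughness
above $1$.

\begin{corollary}\label{cor:BH}
For every $\varepsilon>0$ and all large $n$, every $(1+\varepsilon)$-tough
$k$-connected $D$-regular graph on $n$ vertices with
$D\ge\max\{n/(k+1),n^{9/10}\}$ is Hamiltonian.
\end{corollary}

Shan~\cite[Proposition~1.4]{Shan} showed that the constant $4$ in
Theorem~\ref{thm:shan} cannot be lowered to $3/2$. Part~(a) below raises
this to the best lower bound known for Conjecture~\ref{conj:chvatal}
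itself. Part~(b) shows that Corollary~\ref{cor:BH} is false with
$\varepsilon=0$ for every $k\ge5$.

\begin{proposition}\label{prop:examples}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $t<9/4$ there is $\alpha>0$ such that, for infinitely many
$n$, some regular $t$-tough graph of order $n$ and degree at least
$\alpha n$ is not Hamiltonian.
\item For every $D\ge24$ divisible by $6$, there is a $1$-tough,
$(D/3)$-connected, $D$-regular graph on $5D+2$ vertices that is not
Hamiltonian.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} falls short of the ideal statement in three
respects. First, we have not lowered the constant $4$ in case~(i). It
enters only through a lemma of Shan (Lemma~\ref{lem:shan} below), and the
optimal constant lies between $9/4$ and $4$. Second, we have no reason to
believe that the exponent $9/10$ is a real threshold. Third, a bound on
the maximum degree of $G_0$ is still present. The next observation shows
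that removing it, even for linear minimum degree, would give every
sufficiently tough graph a path of linear length. This is far beyond the
results of~\cite{CHS,SV}.

\begin{proposition}\label{prop:barrier}
Let $t$ be a positive integer. Suppose that, for each $\alpha>0$, all
sufficiently large $t$-tough graphs of order $n$ with $\delta\ge\alpha n$
are Hamiltonian. Then the vertex set of every $t$-tough graph can be
partitioned into at most $t$ paths.
\end{proposition}

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:paths} contains the main
new tool, Lemma~\ref{lem:paths}, which covers an irregular tough graph by
few paths. Section~\ref{sec:between} finds a short cycle through the parts
of a partition. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and the two propositions in
Section~\ref{sec:examples}.

\medskip
\noindent\textbf{Conventions and notation.} Graphs are finite and simple
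unless they are called multigraphs. A path may consist of a single vertex.
We write $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree of
$G$. For $I\subseteq V(G)$, the set $N_G(I)$ consists of the vertices with
a neighbor in $I$. If $\cU$ is a partition of $V(G)$, then $G^{\cU}$ is
the graph obtained from $G$ by making each part a clique.

\section{Preliminaries}\label{sec:prelim}

We will split $G$ into a small number of highly connected clusters. The
first subsection provides the paths that cover the bulk of a cluster, and
the second provides the edges along which the Hamiltonian cycle moves
between clusters.

\subsection{Covering by few paths}\label{sec:paths}

Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and
M\"uyesser~\cite{CDGHMM} proved that a $d$-regular graph of order $n$ can
be partitioned into at most $2n/(d+1)$ paths. Unbalanced complete
bipartite graphs show that no such bound holds for irregular graphs. We
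show that a polynomial bound in $n/d$ returns, up to a logarithm, once
independent sets expand by more than the degree ratio.

The proof uses the rotations of P\'osa~\cite{Posa}, applied to many paths
at once as in~\cite{CDGHMM,DMMPS}. Applying toughness to an independent
set of successors is a classical device; see~\cite{BBHV}. Here we
alternate two kinds of rotation. The first multiplies the number of
available endvertices by the toughness, and the second divides it by at
most roughly the degree ratio.

\begin{lemma}\label{lem:paths}
Let $0<\gamma\le1$, and let $1\le d\le\Delta\le n$ be integers with
$n\ge2$. Let $H$ be a graph on at most $n$ vertices, and let $H_0$ be a
spanning subgraph of $H$ whose degrees all lie between $d$ and $\Delta$.
If
\begin{equation}\label{eq:expansion}
|N_H(I)|\ge(1+\gamma)\frac{\Delta}{d}\,|I|
\qquad\text{for every independent set $I$ of $H$,}
\end{equation}
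then $V(H)$ can be partitioned into at most
$10^4\gamma^{-2}(n/d)^3\ln n$ paths of $H$.
\end{lemma}

\begin{proof}
Put
\[
q=\frac nd,\quad t=(1+\gamma)\frac\Delta d,\quad b=\lceil t\rceil,\quad
J=\Bigl\lceil\frac{4\ln n}{\gamma}\Bigr\rceil,\quad
K=\frac{\gamma d}{4q},\quad
L=\Bigl\lfloor\frac{\gamma d}{400q^2J}\Bigr\rfloor.
\]
Note that $b\le3q$ and $J\le6\gamma^{-1}\ln n$. If $L<3$, then
$n=dq<1200q^3J/\gamma$, and one-vertex paths suffice. So assume that
$L\ge3$. Then $d\ge2$ and $2n/L\le1600q^3J/\gamma$, so it is enough to
find a partition into at most $2n/L$ paths.

Among the spanning subgraphs of $H$ with maximum degree at most $2$ and
with no cycle of length less than $L$, let $F$ have the most edges. At
most $n/L$ components of $F$ are cycles, and the others are paths. If at
most $n/L$ of them are paths, we are done. Suppose that there are more.

Orient each component of $F$ as a directed path or cycle. Write $v^+$ and
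$v^-$ for the successor and predecessor of $v$, when they exist, and let
$B^+=\{v^+:v\in B\}$. Let $X_0$ be the set of vertices with no
predecessor, so that $|X_0|>n/L$. Call two vertices \emph{near} if their
distance in $F$, ignoring directions, is at most $L+1$. Each vertex is
near at most $2L+3\le3L$ vertices, and at most one of these lies in $X_0$.

For $j=0,1,\ldots,J$ we shall construct vertex sets $A_j,B_j$ and a map
$\pi_j\colon A_j\to V(H)$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $B_0=\emptyset$. For $j\ge1$, the set $B_j$ consists of the vertices
with at least $K$ neighbors in $A_{j-1}$ in the graph $H_0$.
\item Every $a\in A_j$ has a successor, and $a^+\pi_j(a)\in E(H)$.
\item The map $\pi_0$ takes values in $X_0$, each at most $L$ times. For
$j\ge1$, the map $\pi_j$ takes values in $B_j^+$, each at most $b$ times.
\item $|A_j|\ge(1+\gamma/2)^jd$.
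\end{enumerate}
This is a contradiction, since (P4) gives
$|A_J|\ge e^{\gamma J/4}d\ge nd>n$. Let $0\le j\le J$, assume that the
construction is complete for all smaller indices, and define $B_j$ by
(P1).

\begin{claim}\label{cl:independent}
Every vertex of $B_j$ has a successor, and $X_0\cup B_j^+$ is independent
in $H$.
\end{claim}

\begin{claimproof}{cl:independent}
Let $u\in B_j$. A \emph{route to $u$} is a sequence $a_0,\ldots,a_{j-1}$
with $a_i\in A_i$ and $a_iu_{i+1}\in E(H_0)$ for $0\le i<j$, where
\[
x_i=\pi_i(a_i)\quad(0\le i<j),\qquad
u_i=x_i^-\in B_i\quad(1\le i<j),\qquad u_j=u.
\]
The sets $\{x_i,a_i\}$ are the \emph{sites} of the route. To \emph{switch}
along the route is to
\[
\begin{aligned}
&\text{delete the edges $a_ia_i^+$ $(0\le i<j)$ and $u_ix_i$ $(1\le i<j)$,
and then}\\
&\text{add the edges $x_ia_i^+$ and $a_iu_{i+1}$ $(0\le i<j)$.}
\end{aligned}
\]
This adds one more edge than it deletes.

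Suppose that the claim fails. There are two cases.
\begin{itemize}
\item If some $u\in B_j$ has no successor, we call $\{u\}$ the
\emph{initial site}, and we switch along a route to $u$.
\item Otherwise there are adjacent vertices $x,x'\in X_0\cup B_j^+$, and
we call $\{x,x'\}$ the \emph{initial site}. For each of $x,x'$ that lies
in $B_j^+$, we delete the edge entering it and switch along a route to its
predecessor. We also add the edge $xx'$.
\end{itemize}

We first show that the routes can be chosen so that vertices in different
sites are never near. Choose each route backwards, starting from
$a_{j-1}$. When $a_i$ is to be chosen, the vertex $u_{i+1}\in B_{i+1}$ is
known, and (P1) offers at least $K$ candidates. The sites chosen so far
contain at most $4J+2\le6J$ vertices. For each such vertex $y$, at most
$3L$ candidates $a$ are near $y$. By (P3), at most
$\max\{L,3Lb\}\le9qL$ candidates $a$ have $\pi_i(a)$ near $y$. As
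$6J\cdot12qL<K$, a suitable candidate remains.

Let $F^\circ$ be obtained from $F$ by making all the deletions, and let
$F'$ be the multigraph obtained by then making all the additions. Say that
$x_i,a_i,a_i^+$ and, for $i\ge1$, also $u_i$ \emph{belong} to the site
$\{x_i,a_i\}$. The vertices of the initial site and the targets of the
routes belong to the initial site. Vertices that belong to different sites
are at distance at least $L$ in $F$. Within a site, the deleted edges have
different heads, because $x_i\ne a_i^+$ and $x\ne x'$. Hence all deleted
edges are distinct, and $F'$ has one more edge than $F$.

Give each vertex an entry slot and an exit slot, and let a directed edge
of $F^\circ$ occupy the exit slot of its tail and the entry slot of its
head. The added edges $x_ia_i^+$ and $xx'$ can take the entry slots of
their ends, and the added edges $a_iu_{i+1}$ can take the exit slots of
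their ends. These slots are distinct and are free in $F^\circ$. Thus
$\Delta(F')\le2$.

Suppose that $F'$ has a cycle $C$ of length less than $L$, where a pair of
parallel edges counts as a cycle. Then $C$ contains an added edge. Each
subpath of $C$ between consecutive added edges has length less than $L$,
so its ends belong to the same site. The added edges that join different
sites form a path on the set of sites, and hence $C$ uses none of them.
Each site has at most one further added edge, namely $x_ia_i^+$ or $xx'$.
Therefore $C$ consists of one such edge and a path of $F^\circ$ between
its ends. Neither end has an entering edge in $F^\circ$. This is
impossible, since a component of $F^\circ$ is a directed path or cycle and
so has at most one vertex with no entering edge.

Thus $F'$ is a spanning subgraph of $H$ that contradicts the maximality of
$F$.
\end{claimproof}

By the claim, no neighbor of $X_0\cup B_j^+$ lies in $X_0$, so every such
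neighbor has a predecessor.

Suppose that $j=0$. Since $L|X_0|\ge d$ and $\delta(H)\ge d$, we can
greedily pick $d$ distinct vertices and assign each to a neighbor in
$X_0$, using no vertex of $X_0$ more than $L$ times. Let $A_0$ be the set
of predecessors of the picked vertices, and let $\pi_0(a)$ be the vertex
to which $a^+$ is assigned.

Now let $j\ge1$. Summing the degrees in $H_0$ of the vertices of
$A_{j-1}$, and using $|A_{j-1}|\ge d$, we get
\[
d|A_{j-1}|\le\Delta|B_j|+Kn\le\Delta|B_j|+\frac\gamma4\,d|A_{j-1}|.
\]
Hence
\[
t|B_j|\ge(1+\gamma)(1-\gamma/4)|A_{j-1}|\ge(1+\gamma/2)|A_{j-1}|.
\]
Let $X=B_j^+$. By the claim, $X$ is independent and $|X|=|B_j|$. Form a
bipartite graph between $N_H(X)$ and $b$ copies of each vertex of $X$,
with adjacency as in $H$. Given a vertex cover of this graph, let $I$ be
the set of vertices of $X$ with a copy outside the cover. By
\eqref{eq:expansion}, the cover has size at least
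$b(|X|-|I|)+|N_H(I)|\ge t|X|$. By K\"onig's theorem, we can therefore
assign at least $t|X|$ distinct vertices to neighbors in $X$, using no
vertex of $X$ more than $b$ times. Defining $A_j$ and $\pi_j$ from this
assignment as before gives (P2)--(P4).
\end{proof}

\subsection{Linkage between clusters}\label{sec:between}

We quote two results, one for each case of Theorem~\ref{thm:main}.

\begin{lemma}[Shan~{\cite[Lemma~2.6]{Shan}}]\label{lem:shan}
Let $G$ be $4$-tough, and let $\cU$ be a partition of $V(G)$ into $m\ge2$
parts, each of size at least $2(m-1)$. Then there is a matching $M$ of
$G$, each of whose edges joins two different parts, such that the
multigraph on $\cU$ formed by $M$ has an Euler circuit that visits every
part.
\end{lemma}

\begin{theorem}[Watkins and Mesner~\cite{WM}]\label{thm:WM}
Let $k\ge3$, and let $G$ be $k$-connected. If $c(G-S)\le k$ for every set
$S$ of $k$ vertices, then any $k+1$ vertices of $G$ lie on a common cycle.
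\end{theorem}

\begin{lemma}\label{lem:skeleton}
Let $\cU=\{U_1,\ldots,U_m\}$ be a partition of $V(G)$ with $m\ge2$ and
$|U_i|\ge2m$ for all $i$. Suppose that $G$ is $4$-tough, or that $G$ is
$1$-tough and $\max\{3,m-1\}$-connected. Then $G^{\cU}$ has a cycle that
contains an edge inside every part and has at most $2m$ vertices in each
part.
\end{lemma}

\begin{proof}
We first find a cycle with an edge inside every part. If $G$ is $4$-tough,
follow the Euler circuit of Lemma~\ref{lem:shan}. At each visit to a part,
join the vertex of arrival to the vertex of departure by an edge of
$G^{\cU}$. As $M$ is a matching, this gives a cycle.

In the other case, let $k=\max\{3,m-1\}$, and form $G^*$ from $G$ by
adding, for each $i$, a new vertex $z_i$ with neighborhood $U_i$. Since
$|U_i|>k$, the graph $G^*$ is $k$-connected. If $S$ is a set of $k$
vertices of $G^*$, then every $z_i\notin S$ has a neighbor in
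$V(G)\setminus S$, and so $c(G^*-S)\le c(G-(S\cap V(G)))\le k$. By
Theorem~\ref{thm:WM}, some cycle of $G^*$ contains $z_1,\ldots,z_m$.
Replace each $z_i$ by the edge of $G^{\cU}$ between its two neighbors on
this cycle.

Now take a shortest cycle of $G^{\cU}$ with an edge inside every part, and
fix one such edge for each part. Removing these edges leaves $m$ paths. If
one of the paths had three vertices in the same part, two of them would be
nonconsecutive, and the edge between them would give a shorter cycle. So
each part contains at most $2m$ vertices of the cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

As in~\cite{KLOS15,Shan}, we find a short cycle through a family of
clusters and then expand it by means of spanning linkages inside them. Our
clusters are not robust expanders, however. We ask only that they be
highly connected, and we obtain them by repeatedly removing small cutsets,
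in the spirit of~\cite{BFKM}. Toughness then keeps each cluster far from
bipartite, so no balancing between clusters is needed. Inside a cluster we
combine Lemma~\ref{lem:paths} with the absorbing method of R\"odl,
Ruci\'nski, and Szemer\'edi~\cite{RRS}, using odd-cycle absorbers of the
kind introduced by K\"uhn and Osthus~\cite{KO}.

\begin{proof}
\setcounter{claim}{0}%
Asymptotic notation refers to $n\to\infty$, with all estimates depending
only on $\varepsilon$. Put
\[
d=\delta(G_0),\qquad\Delta=\Delta(G_0),\qquad q=\frac nd,\qquad
\lambda=\Bigl\lfloor\frac{d}{q^2\ln n}\Bigr\rfloor.
\]
Then $1\le q\le n^{1/10}$ and $\lambda=\Theta(n/(q^3\ln n))$, so
\begin{equation}\label{eq:budget}
q^6\ln^3n=o(\lambda).
\end{equation}
By \eqref{eq:main} we have $t\ge(1+\varepsilon)\Delta/d>1$. Every
independent set $I$ of $G$ satisfies
\begin{equation}\label{eq:indep}
|N_G(I)|\ge(1+\varepsilon)\frac\Delta d\,|I|.
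\end{equation}
Indeed, for $|I|\ge2$ this follows by applying toughness to $N_G(I)$, and
for $|I|=1$ it follows from $d\ge2q$.

\medskip
\noindent\textbf{The partition.}
Start with $Z=\emptyset$. As long as some component of $G-Z$ has a cutset
of fewer than $\lambda$ vertices, add such a cutset to $Z$. During the
first $\lfloor2q\rfloor$ steps we have
\begin{equation}\label{eq:Z}
|Z|\le2q\lambda=o(d/q).
\end{equation}
Each component of $G-Z$ has more than $d-|Z|$ vertices, so the number of
components is less than $n/(d-|Z|)=q+o(1)$. Every step increases this
number. The process therefore stops in fewer than $\lfloor2q\rfloor$
steps, and \eqref{eq:Z} holds at the end.

Let $C_1,\ldots,C_m$ be the vertex sets of the components of $G-Z$, which
we call \emph{cores}. Then
\begin{equation}\label{eq:m}
m\le q+\tfrac12\le\tfrac32q.
\end{equation}
Each $z\in Z$ has at least $(d-|Z|)/m\ge d/(2q)$ neighbors in some core,
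and we assign $z$ to one such core. The \emph{cluster} $U_i$ consists of
$C_i$ and the vertices assigned to it. Thus $\cU=\{U_1,\ldots,U_m\}$ is a
partition of $V(G)$ with $|U_i|\ge d/2\ge2m$, and every vertex of $U_i$
has at least $d/(2q)$ neighbors in $C_i$.

\medskip
\noindent\textbf{Connectors and absorbers.}

\begin{claim}\label{cl:tools}
Let $C$ be a core, and let $Y\subseteq V(G)$ with $|Y|<\lambda$.
\begin{enumerate}[label=(\alph*)]
\item Any two distinct vertices of $C$ are joined by a path with at most
$6q$ vertices whose interior lies in $C\setminus Y$.
\item There is a set $R\subseteq C\setminus Y$ of size $O(q\ln n)$ such
that $G[R]$ is connected and every vertex of $C$ has a neighbor in $R$.
\item If $|Y|\le\lambda/2$ and $r\in C\cap Y$, then there are a set
$S\subseteq C\setminus Y$ of size $O(q^2)$ and distinct $a,b\in S$ such
that both $G[S]$ and $G[S\cup\{r\}]$ have a Hamiltonian $(a,b)$-path.
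\end{enumerate}
\end{claim}

\begin{claimproof}{cl:tools}
For every $Y$ with $|Y|<\lambda$, the graph $G[C\setminus Y]$ is
connected, and each vertex of $C$ has at least $d-|Z|-\lambda\ge d/2$
neighbors in $C\setminus Y$.

For (a), remove the two given vertices from $Y$, and take a shortest path
$P$ between them in $G[C\setminus Y]$. No vertex of this graph has more
than three neighbors on $P$, so $|V(P)|\,d/2\le3n$.

For (b), note that for any $X\subseteq C$, some vertex of $C\setminus Y$
has at least $|X|/(2q)$ neighbors in $X$. A greedy choice therefore gives
a set $R\subseteq C\setminus Y$ of at most $2q\ln n+1$ vertices in which
every vertex of $C$ has a neighbor. If $G[R]$ is disconnected, take a
shortest path in $G[C\setminus Y]$ between two different components of
$G[R]$. It has at most two interior vertices, since otherwise a neighbor
in $R$ of its second interior vertex would give a shorter such path. Add
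these vertices to $R$ and repeat. This at most triples the size of $R$.

For (c), suppose first that $G[C\setminus Y]$ is bipartite. Its larger
side $I$ has size at least $d/4$, and
$|N_G(I)|\le|I|+|Y|+|Z|=(1+o(1))|I|$, contrary to \eqref{eq:indep}. So
$G[C\setminus Y]$ has an odd cycle. Let $O$ be a shortest one. Either $O$
is a triangle, or no vertex of $C\setminus Y$ has more than two neighbors
on $O$. In both cases $|V(O)|\le4q$.

Using (a) twice, join $r$ to two distinct vertices of $O$ by paths whose
interiors are disjoint from each other and from $Y\cup V(O)$. Together
with one of the two arcs of $O$, these paths form an odd cycle
\[
r\,a_1a_2\cdots a_hb_h\cdots b_2b_1\,r
\]
with $h=O(q)$. Again by (a), choose $(b_i,a_{i+1})$-paths $Q_i$ for
$1\le i<h$, each with at most $6q$ vertices, whose interiors avoid $Y$,
this cycle, and each other. All these applications of (a) are valid, since
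the sets to be avoided have size at most $\lambda/2+O(q^2)<\lambda$.

Let $a=a_1$ and $b=b_h$, and let $S$ consist of $a$, $b$, and the vertices
of all the $Q_i$. If $h=1$, the required paths are $ab$ and $arb$.
Otherwise start at $a_1$, and enter $Q_1$ either along $a_1a_2$ or along
$a_1rb_1$. After traversing $Q_i$ with $i<h-1$, we are at $b_i$ or
$a_{i+1}$, and we enter $Q_{i+1}$ along $b_ib_{i+1}$ or $a_{i+1}a_{i+2}$.
After $Q_{h-1}$ we are at $b_{h-1}$ or $a_h$, and both are adjacent to
$b_h$. The two ways of starting give the two required paths.
\end{claimproof}

\medskip
\noindent\textbf{Spanning linkages inside the clusters.}

\begin{claim}\label{cl:linkage}
Let $U$ be a cluster, let $W\subseteq U$ with $|W|\le3q$, and let
$x_1,y_1,\ldots,x_s,y_s$ be distinct vertices of $U\setminus W$, where
$1\le s\le3q$. Then $U\setminus W$ can be partitioned into $s$ paths of
$G$, the $i$-th of which joins $x_i$ and $y_i$.
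\end{claim}

\begin{claimproof}{cl:linkage}
Let $C$ be the core of $U$, and let $T=\{x_1,y_1,\ldots,x_s,y_s\}$. We
call a vertex \emph{used} if it lies in $W\cup T$ or has been placed in
one of the sets or paths chosen so far.

\smallskip
\emph{Step 1: a reservoir and an absorbing path.}
Let $p=\lceil q^3\ln^2n\rceil$. By Claim~\ref{cl:tools}(b), choose
disjoint sets $R_1,\ldots,R_p$ of unused vertices of $C$, each with the
properties stated there. Their union $R$ has size $O(q^4\ln^3n)$. For each
$r\in R$ in turn, choose a set $S_r$ of unused vertices as in
Claim~\ref{cl:tools}(c). By Claim~\ref{cl:tools}(a), we can join the
Hamiltonian paths of the graphs $G[S_r]$ end to end, through unused
vertices, into a single path $P_0$ in $G[C\setminus R]$. Only
$O(q^6\ln^3n)$ vertices are used in this step, so \eqref{eq:budget}
justifies every application of Claim~\ref{cl:tools}. By construction,
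\begin{equation}\label{eq:absorb}
\text{for each $R'\subseteq R$, some path with the same ends as $P_0$ has
vertex set $V(P_0)\cup R'$.}
\end{equation}

\smallskip
\emph{Step 2: the vertices outside the core.}
This step will use at most $|Z|+O(q^2)$ further vertices of $C$. By
\eqref{eq:Z}, the number of used vertices remains $o(d/q)$, so every
vertex of $U$ keeps at least $d/(4q)$ unused neighbors in $C$.

Regard the vertices of $(U\cap Z)\setminus(W\cup T)$ as one-vertex paths.
While ends of two different paths have a common unused neighbor in $C$,
merge the two paths through this neighbor. When no merging is possible,
ends of different paths have disjoint sets of unused neighbors in $C$, so
at most $4q^2$ paths remain. Extend each of them at both ends by a new
unused vertex of $C$. Finally, choose a new unused neighbor $v^*\in C$ for
each $v\in T$.

\smallskip
\emph{Step 3: the rest of the core.}
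Let $H$ and $H_0$ be the subgraphs of $G$ and $G_0$ induced by the unused
vertices of $C$. Let $\sigma$ be $|Z|$ plus the number of used vertices of
$C$, so that $\sigma=o(d)$, and let $d'=d-\sigma$. At most $\sigma$
vertices outside $H$ have a neighbor in $H$, so $\delta(H_0)\ge d'$. If
$I$ is a nonempty independent set of $H$, then $|N_G(I)|\ge d$, and
\eqref{eq:indep} gives
\[
|N_H(I)|\ge|N_G(I)|-\sigma\ge\frac{d'}{d}\,|N_G(I)|
\ge(1+\varepsilon)\Bigl(\frac{d'}{d}\Bigr)^2\frac{\Delta}{d'}\,|I|
\ge\Bigl(1+\frac\varepsilon2\Bigr)\frac{\Delta}{d'}\,|I|.
\]
Lemma~\ref{lem:paths}, with $d'$ in place of $d$ and
$\gamma=\varepsilon/2$, partitions $V(H)$ into $O(q^3\ln n)$ paths.

\smallskip
\emph{Step 4: connecting and absorbing.}
Let $P_1,\ldots,P_\ell$ be all the paths from Steps 2 and 3. Then
$\ell=O(q^3\ln n)$, so $\ell+s+1\le p$. The paths $P_0,\ldots,P_\ell$ have
their ends in $C\setminus R$. Together with $T$, $R$, and the vertices
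$v^*$, they partition $U\setminus W$.

Any two vertices of $C\setminus R$ can be joined through any one of the
sets $R_j$. Using a different set $R_j$ for each connection, we join
$x_i^*$ to $y_i^*$ for $2\le i\le s$, and we string
$x_1^*,P_0,P_1,\ldots,P_\ell,y_1^*$ into one path. This takes
$\ell+s+1$ connections. Add the edges $vv^*$ for $v\in T$. The only
vertices of $U\setminus W$ not yet covered lie in $R$, and
\eqref{eq:absorb} inserts them into $P_0$.
\end{claimproof}

\medskip
\noindent\textbf{The Hamiltonian cycle.}
If $m=1$, apply Claim~\ref{cl:linkage} with $W=\emptyset$ to the two ends
of an edge of $G$. So let $m\ge2$. In case (ii), the graph $G$ is
$3$-connected because $t>1$. Also \eqref{eq:m} gives $m\le k+3/2$, and
hence $m-1\le k$. In both cases, then, Lemma~\ref{lem:skeleton} provides a
cycle $\Gamma$ of $G^{\cU}$ with an edge inside every cluster and with at
most $2m\le3q$ vertices in each cluster.

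Call a maximal subpath of $\Gamma$ inside one cluster a \emph{run}. The
edges of $\Gamma$ between consecutive runs are edges of $G$. For each
cluster $U$, let $W$ be the set of vertices of $U$ that form one-vertex
runs. At least one run in $U$ has two distinct ends. By
Claim~\ref{cl:linkage}, we can replace all such runs by paths of $G$ that
have the same ends and partition $U\setminus W$. Doing this in every
cluster turns $\Gamma$ into a Hamiltonian cycle of $G$.
\end{proof}

Corollary~\ref{cor:BH} is case (ii) with $G_0=G$ and $t=1+\varepsilon$,
applied with $\varepsilon/(1+\varepsilon)$ in place of $\varepsilon$.

\section{Proofs of Propositions~\ref{prop:examples}
and~\ref{prop:barrier}}\label{sec:examples}

The graph in Proposition~\ref{prop:examples}(a) is a regular blow-up of
the construction in~\cite{BBV}. The graph in part~(b) combines the
bipartite piece of the counterexamples to Conjecture~\ref{conj:BH} with
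the triangle in Chv\'atal's seven-vertex $1$-tough non-Hamiltonian
graph~\cite{Chvatal}.

Both are built from copies of $K_{D+1}$, called \emph{blocks}. In each
block, some $e$ vertices will receive one outside edge, and $f$ other
vertices will receive two, where $e$ is even and $e\ge2f$. To \emph{trim}
the block, delete the edges of $f$ disjoint paths of length two, with
centers among the latter vertices and ends among the former. Then delete a
perfect matching on the remaining $e-2f$ of the former vertices. Every
vertex of the block now has degree $D$. The deleted edges form disjoint
paths on at most three vertices. Hence any subset of a trimmed block
induces at most two components, and any subset of size at least four
induces a connected graph.

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(a) Choose $\ell\ge2$ with $2+(\ell-2)/(4\ell+3)\ge t$. Let $g=2\ell+1$
and $m=2g+1$, let $h\ge3(2m+\ell)$ be even, and let $D=mh$. Take $m$
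blocks $X,A_1,B_1,\ldots,A_g,B_g$ and $\ell$ further vertices, called
\emph{hubs}. Join each hub to $h$ vertices of every block, with different
hubs having disjoint neighborhoods. For each $i$, add two triangles, each
with one vertex in each of $X$, $A_i$, and $B_i$. Choose these $2g$
triangles disjoint from each other and from the neighborhoods of the hubs.
Trimming the blocks gives a $D$-regular graph $G$ on
$m(D+1)+\ell\le2mD$ vertices. Since $h$ may be arbitrarily large, we can
take $\alpha=1/(2m)$.

Suppose that $G$ has a Hamiltonian cycle. It has $2\ell<g$ edges at the
hubs, so for some $i$ none of its edges joins a hub to $A_i\cup B_i$.
Consider the three sets $A_i$, $B_i$, and $V(G)\setminus(A_i\cup B_i)$.
Every edge of the cycle between two of these sets lies in one of the two
triangles with index $i$. From each set, pick a vertex outside these
triangles. The three arcs of the cycle between the picked vertices each
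contain an edge of the two triangles, and these three edges are disjoint.
But two triangles contain no matching of size three.

Now let $S\subseteq V(G)$ with $c=c(G-S)\ge2$. We always have
$c\le2m+\ell$, so $|S|\ge3c$ if $|S|\ge h$. Assume that $|S|<h$. Then what
remains of each block is nonempty and connected, and a hub outside $S$
would have a neighbor in each of these remainders. Thus $S$ contains all
hubs, and $c\le m$. Let $c_i\in\{0,1,2\}$ be the number of components of
$G-S$ that meet $A_i\cup B_i$ but not $X$, so that $c=1+\sum_ic_i$. The
remainders of $X$, $A_i$, and $B_i$ lie in $c_i+1$ different components.
Hence each of the two triangles with index $i$ has at least $c_i$ vertices
in $S$. It follows that
\[
\frac{|S|}{c}\ge\frac{\ell+2(c-1)}{c}\ge2+\frac{\ell-2}{4\ell+3}\ge t.
\]

(b) Take a complete bipartite graph with sides $A$ and $B$, where $|A|=D$
and $|B|=D-1$. Take also three blocks $Q_1,Q_2,Q_3$, and let $Q$ be the
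union of their vertex sets. Add a matching from $A$ onto $D/3$ vertices of
each block, and add a triangle that has one vertex in each block and
avoids the matching. Trimming the blocks gives a $D$-regular graph $G$ on
$5D+2$ vertices. If fewer than $D/3$ vertices are deleted, then the
bipartite graph and each block stay connected, and a matching edge to each
block survives. So $G$ is $(D/3)$-connected.

A Hamiltonian cycle would have $2D-2$ edges between $A$ and $B$, and hence
just two edges between $A$ and $Q$. It would thus contain a Hamiltonian
path of $G[Q]$. Pick a vertex of each block outside the triangle. The two
subpaths between consecutive picked vertices contain disjoint edges of the
triangle, which is impossible.

Let $S\subseteq V(G)$ with $c=c(G-S)\ge2$, so that $|S|\ge D/3\ge8$, and
let $s=|S\cap Q|$. The graph $G[Q\setminus S]$ has at most six components.
If $s\le4$, then each block stays connected, and there are at most
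$\min\{3,s+1\}$ components. So $G[Q\setminus S]$ always has at most
$\min\{6,s+1\}$ components. There are three cases.
\begin{itemize}
\item If $A\subseteq S$, then $c\le(D-1)+(s+1)\le|S|$.
\item If $B\subseteq S$, then every component that misses $Q$ is a vertex
of $A$ whose neighbor in $Q$ lies in $S$. Hence $c\le6+s\le|S|$.
\item Otherwise $(A\cup B)\setminus S$ induces a connected graph, and
$c\le7\le|S|$.
\end{itemize}
Thus $G$ is $1$-tough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We use a standard join construction. Let $H$ be $t$-tough, and let $G$ be
the join of $K_{tj}$ with $j$ disjoint copies of $H$. Then
$\delta(G)\ge\alpha|V(G)|$ for $\alpha=t/(t+|V(H)|)$, which does not
depend on $j$. Every cutset $S$ of $G$ contains the clique $K_{tj}$. If
$S$ has $s_i$ vertices in the $i$-th copy of $H$, then
\[
c(G-S)\le\sum_{i=1}^j\max\{1,s_i/t\}\le j+\sum_{i=1}^j\frac{s_i}{t}
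=\frac{|S|}{t}.
\]
So $G$ is $t$-tough, and by hypothesis it is Hamiltonian when $j$ is
large. Deleting $K_{tj}$ from a Hamiltonian cycle leaves at most $tj$
paths, each inside one copy of $H$. Some copy is therefore partitioned
into at most $t$ of them.
\end{proof}

\section*{Statement on the use of AI}

This paper was written by an AI system. Its proofs have not been refereed
or checked by computer.

\end{document}
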